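\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cj}{{\mathfrak{j}}}
\newcommand{\Vol}{{\rm Vol}}

\begin{document}

\title[Koszul connections via inner derivations]{Quantum Koszul connections on bicrossproduct spacetime via inner derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, quantum Levi-Civita connection, codifferential, inner calculus, bicrossproduct model}
\subjclass[2020]{Primary 81R50, 58B32}

\begin{abstract}
The quantum Koszul formula produces a metric and a bimodule connection from a codifferential $\delta$ and a degree $-2$ product $\perp$. Majid and Williams analysed when this connection has a classical limit, and when it is quantum Levi-Civita, for the two standard calculi on the quantum spacetime $[r,t]=\lambda r$. We give a short self-contained proof of their main theorem for each calculus. Both calculi are inner, and as a result $\delta$ and the connection are affine in two fixed elements of the algebra, with the metric and the braiding appearing as linear parts. Some clauses of the original statements are false as printed, and we prove sharp replacements for them. In particular, for the $\beta=1$ calculus the quantum Levi-Civita condition is $g^{22}=-\lambda g^{12}$, so that the inverse metric is a multiple of the wedge product.
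\end{abstract}
\maketitle

\section{Introduction}

Quantum Riemannian geometry studies metrics and connections over a coordinate algebra that need not be commutative, one motivation being to model spacetime near the Planck scale. A basic test case is the two-dimensional bicrossproduct model $[r,t]=\lambda r$ of \cite{MR}. It has two standard differential calculi, called the $\alpha$-calculus and the $\beta=1$ calculus. Their quantum Levi-Civita connections (QLCs), in the bimodule formalism of \cite{Mou,DVM}, were found in \cite{MT} and \cite{BM} respectively.

In \cite{Ma}, Majid proposed to obtain the metric and connection together from a codifferential $\delta$ and a degree $-2$ product $\perp$ on forms. On 1-forms his quantum Koszul formula is
\begin{equation}\label{kos}
2\nabla_\omega\eta=\delta(\omega\eta)-(\delta\omega)\eta+\omega\,\delta\eta+\omega\perp\extd\eta+\extd\omega\perp\eta+\extd(\omega\perp\eta).
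\end{equation}
This is different from the Koszul formula of \cite{BGL}, and it need not give a QLC. Majid and Williams \cite{MW} worked out what it gives on the bicrossproduct model. Their main results are \cite[Thm~3.3]{MW} and \cite[Thm~4.4]{MW}, one for each calculus. Their proofs, the only ones we know of, integrate commutator equations for each component of $\delta$, tabulate the braiding and expand the cotorsion term by term.

Our proof starts from the identity $\extd f=\lambda^{-1}[f,x_i]e_i$, which holds in both calculi for a central basis $e_1,e_2$ and suitable functions $x_1,x_2$. It gives a three-line lemma which classifies the codifferentials and also lets us read off the braiding. The cotorsion is computed once for both calculi, and the failure of $\delta^2$ to be a left module map is measured by a single 1-form. The tools are known ones. Central frames dual to inner derivations go back to Dimakis and Madore \cite{DM}, and our formula for the braiding is the basis form of the description of bimodule connections on inner calculi in \cite[Lem.~4.2]{He} and \cite[Thm~2.1]{Ma2}. That the $\beta=1$ calculus is inner is noted in \cite[Ex.~4.10]{MW}, where it is used to construct one example. Here we use innerness to treat every $\delta$.

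Write $g^{ij}$ for the inverse metric and $b_{ij}=e_i\perp e_j$. Section~3 treats the $\alpha$-calculus. Theorem~\ref{thmA} compares with \cite[Thm~3.3]{MW} as follows.
\begin{enumerate}
\item[(i)] The characterisation of the QLC, and the assertion that $\nabla$ depends on only two combinations of the components of $\delta$, are proved as stated there.
\item[(ii)] The conditions given there for a classical limit are sufficient, but only those on the interior product are necessary. We prove that these alone suffice.
\item[(iii)] The formulae displayed there hold precisely when $g^{ij}=\frac12(b_{ij}+b_{ji})$, which is not the condition stated. We give exact formulae for every $\delta$.
\end{enumerate}
Section~4 treats the $\beta=1$ calculus. Theorem~\ref{thmB} compares with \cite[Thm~4.4]{MW} as follows.
\begin{enumerate}
\item[(i)] The classical limit and the characterisation of the weak QLCs are proved as stated there, with the tacit assumption $\perp\,\ne0$ made explicit.
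\item[(ii)] The connection and torsion are expressed through the cotorsion, with some coefficients corrected.
\item[(iii)] The QLC condition is $g^{22}=-\lambda g^{12}$, in place of $g^{22}=-\lambda g^{12}/2$.
\end{enumerate}
The conclusions announced in the abstract of \cite{MW} are unaffected. Section~5 locates the discrepancies. All references to \cite{MW} are to the arXiv text, and we assume none of its results.

\section{Preliminaries}

Let $A$ be generated by $r^{\pm1},t$ with $[r,t]=\lambda r$. It has basis $r^nt^m$, and its centre consists of the scalars because $[r^nt^m,t]=n\lambda r^nt^m$ and $rtr^{-1}=t+\lambda$. We take scalars in $\C(\lambda)$; statements not involving limits hold equally for a fixed complex $\lambda\ne0$. An expression is {\em nonsingular} if its coefficients have no pole at $\lambda=0$, and an equation between such expressions holds {\em to order $\lambda$} if it holds at $\lambda=0$. Repeated indices are summed over $1,2$.

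Each of the two exterior algebras $\Omega$ of \cite{MT,BM} is free over $A$ on $1,e_1,e_2$ and $\Vol=e_1e_2$. These are central, meaning that they commute with $A$, and
\[ e_ie_j=E_{ij}\Vol,\quad E=\begin{pmatrix}0&1\\-1&-\nu\end{pmatrix},\qquad \extd e_1=0,\quad \extd e_2=\mu\Vol, \]
with the following data. The last two columns define $x_1,x_2$.
\[
\begin{array}{c|cccccc}
 & e_1 & e_2 & \nu & \mu & x_1 & x_2\\ \hline
\alpha & r^{-1}\extd r & r\extd t & 0 & 1 & t & r^{-1}\\
\beta=1 & \extd r & r\extd t-t\extd r & \lambda & 2r^{-1} & r^{-1}t & r^{-1}
\end{array}
\]
In both cases
\begin{equation}\label{inner}
\extd f=\lambda^{-1}[f,x_i]e_i,\quad\forall f\in A,
\end{equation}
since the two sides are derivations that agree on $r$ and $t$. A form or tensor is {\em constant} if it has scalar coefficients in our basis, or equivalently if it is central.

\subsection{The Koszul connection}

The data of \cite{Ma} are as follows. The bilinear map $\perp$ has degree $-2$, vanishes if either argument is in $A$, and obeys the {\em 4-term relation}
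\begin{equation}\label{four}
(-1)^{|\eta|}(\omega\eta)\perp\zeta+(\omega\perp\eta)\zeta=\omega\perp(\eta\zeta)+(-1)^{|\omega|+|\eta|}\omega(\eta\perp\zeta).
\end{equation}
The cases with an entry in $A$ say that $\perp$ is a bimodule map on $\Omega\tens_A\Omega$. The linear map $\delta$ has degree $-1$ and is {\em regular}, that is,
\begin{equation}\label{reg}
\delta(f\omega)=f\delta\omega+\extd f\perp\omega,\qquad \delta(\omega f)=(\delta\omega)f+\omega\perp_R\extd f
\end{equation}
for a bimodule map $\perp_R$ on $\Omega\tens_A\Omega^1$. The interior product is $\cj_\omega(\eta)=\frac12(\omega\perp\eta+\omega\perp_R\eta)$, and on 1-forms it is the inverse metric $(\omega,\eta)$. We use the notation
\[ b_{ij}=e_i\perp e_j,\quad \delta e_i=a_i,\quad\delta\Vol=b_ie_i,\quad g^{ij}=(e_i,e_j),\quad \cj_\Vol(e_i)=v^{ij}e_j \]
of \cite{MW}, and also put $s_{ij}=\frac12(b_{ij}+b_{ji})$, $L_i=e_i\perp\Vol$ and $R_i=\Vol\perp e_i$. Bimodule maps preserve centrality, so all of these except $a_i,b_i\in A$ are constant. Let $S=(s_{ij})$ and $G=(g^{ij})$. We assume $|g|=\det G\ne0$ and write $G^{-1}=(g_{ij})$. The metric is $g=g_{ij}e_i\tens e_j=h_i\tens e_i$, where
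\[ h_1=(g^{22}e_1-g^{21}e_2)/|g|,\qquad h_2=(g^{11}e_2-g^{12}e_1)/|g|. \]
When discussing limits we take $b_{ij},g^{ij},g_{ij},v^{ij}$ to be nonsingular.

For 1-forms $\omega,\eta$, equations (\ref{kos}), (\ref{reg}) and then (\ref{four}) give
\begin{align*}
2\nabla_{f\omega}\eta-2f\nabla_\omega\eta&=\extd f\perp(\omega\eta)-(\extd f\perp\omega)\eta+(\extd f\,\omega)\perp\eta+\extd f(\omega\perp\eta)=0,\\
2\nabla_\omega(f\eta)-2\nabla_{\omega f}\eta&=(\omega\perp_R\extd f)\eta+\omega(\extd f\perp\eta)+\omega\perp(\extd f\,\eta)+(\omega\,\extd f)\perp\eta\\
&=2(\omega,\extd f)\eta.
\end{align*}
So, as in \cite{Ma}, $\nabla\eta=h_i\tens\nabla_{e_i}\eta$ obeys $\nabla(f\eta)=\extd f\tens\eta+f\nabla\eta$. It is a {\em bimodule connection} if also $\nabla(\eta f)=(\nabla\eta)f+\sigma(\eta\tens\extd f)$ for a bimodule map $\sigma$, the braiding. It then acts on $\Omega^1\tens_A\Omega^1$ by $\nabla\tens\id+(\sigma\tens\id)(\id\tens\nabla)$. The torsion $T_i$ and cotorsion $C=C_ie_i$ are defined by
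\[ \wedge\nabla e_i-\extd e_i=T_i\Vol,\qquad (\extd\tens\id-\id\wedge\nabla)g=\Vol\tens C. \]
A {\em QLC} has $T_i=0$ and $\nabla g=0$. A {\em weak QLC} has $T_i=0$ and $C=0$.

Put $N_{ij}=\nabla_{e_i}e_j$ and $c=\delta\Vol+a_2e_1-a_1e_2$. On the basis, (\ref{kos}) reads
\begin{equation}\label{N}
\begin{gathered}
N_{11}=0,\qquad 2N_{12}=c+\mu L_1,\qquad 2N_{21}=-c+\mu R_1,\\
2N_{22}=-\nu\,\delta\Vol+\mu(L_2+R_2).
\end{gathered}
\end{equation}
We have $\Vol\tens C=\extd h_j\tens e_j-h_jh_i\tens N_{ij}$ and $h_jh_i=(\eps_{ji}/|g|-\nu g_{2j}g_{2i})\Vol$, where $\eps$ is antisymmetric with $\eps_{12}=1$. Hence
\begin{equation}\label{TC}
\begin{gathered}
\nabla e_j=h_i\tens N_{ij},\qquad T_j\Vol=h_iN_{ij}-\extd e_j,\\
|g|C=\mu(g^{11}e_2-g^{21}e_1)+N_{12}-N_{21}+\nu|g|\,g_{2i}g_{2j}N_{ij}.
\end{gathered}
\end{equation}

\subsection{Codifferentials and braidings}

\begin{lemma}\label{affine}
Let $M$ be a bimodule with a central basis, $\phi:\Omega^1\to M$ a bimodule map and $m\in M$. Then $[f,m]=\phi(\extd f)$ for all $f\in A$ if and only if $m-\lambda^{-1}x_j\phi(e_j)$ is constant.
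\end{lemma}
\begin{proof}
The $\phi(e_j)$ are central, so (\ref{inner}) gives $\phi(\extd f)=[f,\lambda^{-1}x_j\phi(e_j)]$. The condition therefore says that $m-\lambda^{-1}x_j\phi(e_j)$ is central.
\end{proof}

We apply this twice. Any choice of $\delta e_i,\delta\Vol$ extends uniquely by the first rule in (\ref{reg}). Then $\delta(\omega f)-(\delta\omega)f$ is left $A$-linear in $\omega$, so the second rule need only be imposed for $\omega=e_i,\Vol$. There it says $[f,\delta\omega]=\phi(\extd f)$ with $\phi(\eta)=2\cj_\omega(\eta)-\omega\perp\eta-\eta\perp\omega$. Thus the regular $\delta$ are exactly
\begin{equation}\label{delta}
a_i=\frac2\lambda(g^{ij}-s_{ij})x_j+k_i,\qquad \delta\Vol=\frac1\lambda x_j(2v^{ji}e_i-L_j-R_j)+l_ie_i,
\end{equation}
where the scalars $g^{ij},v^{ij},k_i,l_i$ can be chosen freely.

Likewise, the condition defining $\sigma$ need only be imposed for $\eta=e_i$, where it says $[f,\nabla e_i]=\sigma(e_i\tens\extd f)-\extd f\tens e_i$. By (\ref{N}) and (\ref{delta}), we have $\nabla e_i=x_j\Gamma_{ij}+\Gamma_i$ for constant tensors $\Gamma_{ij},\Gamma_i$. So $\nabla$ is a bimodule connection, with
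\begin{equation}\label{sigma}
\sigma(e_i\tens e_j)=e_j\tens e_i+\lambda\Gamma_{ij}.
\end{equation}

\subsection{The 4-term relations}

It suffices to impose (\ref{four}) on basis elements. On $e_i,e_j,e_k$ it reads $E_{ij}R_k+E_{jk}L_i=b_{ij}e_k-b_{jk}e_i$. The triples $112$, $211$, $221$, $122$ give
\begin{equation}\label{LR}
\begin{aligned}
L_1&=b_{11}e_2-b_{12}e_1,& R_1&=b_{11}e_2-b_{21}e_1,\\
L_2&=b_{21}e_2-b_{22}e_1-\nu R_1,\quad& R_2&=b_{12}e_2-b_{22}e_1+\nu L_1.
\end{aligned}
\end{equation}
The triples $111$, $121$ then hold automatically. Writing $\Vol\perp\Vol=\kappa\Vol$, the triples $212$, $222$ and the relations of total degree four become
\begin{equation}\label{rest}
\nu(L_i+R_i)=0,\qquad e_iL_j=-R_ie_j=(b_{ij}-\kappa E_{ij})\Vol,\qquad L_ie_j=-e_iR_j.
\end{equation}
There are no conditions in higher degree, since $\Omega^3=0$.

\section{The bicrossproduct model with the $\alpha$-calculus}

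Here $\nu=0$ and $\mu=1$.

\begin{lemma}
Every scalar matrix $(b_{ij})$ extends uniquely to a solution $\perp$ of (\ref{four}). We have $L_i+R_i=2w_i$, where $w_i=s_{i1}e_2-s_{i2}e_1$.
\end{lemma}
\begin{proof}
From (\ref{LR}) we get the stated sum, as well as $e_iL_j=-R_ie_j=b_{ji}\Vol$ and $L_ie_j=-e_iR_j=-b_{ij}\Vol$. So (\ref{rest}) says only that $\kappa=b_{12}-b_{21}$.
\end{proof}

Both $\delta^2$ and $\nabla$ are governed by the 1-form
\[ u=u_ie_i=c+L_1=(b_1+a_2-b_{12})e_1+(b_2-a_1+b_{11})e_2. \]
On substituting (\ref{delta}) the $s_{ij}$ cancel, leaving
\begin{equation}\label{u}
u_1=\frac2\lambda(v^{j1}+g^{2j})x_j+l_1+k_2-b_{12},\quad u_2=\frac2\lambda(v^{j2}-g^{1j})x_j+l_2-k_1+b_{11}.
\end{equation}
We split the conditions of \cite[Prop.~3.2(4)(i)]{MW} into two groups,
\begin{gather}
v^{j1}=-g^{2j},\qquad v^{j2}=g^{1j},\label{V}\\
g^{12}=s_{12},\qquad g^{22}=s_{22}.\label{S}
\end{gather}

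\begin{proposition}\label{propA}
Suppose that $|b|=\det(b_{ij})\neq0$.
\begin{enumerate}
\item $\delta^2$ is a left module map if and only if $u=0$.
\item Given (\ref{S}), $\delta^2$ is a bimodule map if and only if $u=0$ and $G=S$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $\extd f=f_ie_i$. By (\ref{reg}),
\[ \delta^2(f\Vol)-f\delta^2\Vol=\extd f\perp\delta\Vol+f_i\,\delta L_i+\extd f_i\perp L_i. \]
Here $\delta L_i=e_i\perp(a_2e_1-a_1e_2)$ and $e_j\perp L_i=|b|\eps_{ij}$. Since $\extd^2f=0$ says $(\extd f_i)e_i=-f_2\Vol$, the last term is $|b|f_2=\extd f\perp L_1$. The right hand side is thus $\extd f\perp u$, which vanishes for all $f$ exactly when $u=0$.

(2) A left module map on $\Omega^2$ is a bimodule map exactly when its value on $\Vol$ is constant. By (\ref{S}), $a_i=z_it+k_i$ with $z_i=2(g^{i1}-s_{i1})/\lambda$. If $u=0$ then $\delta\Vol=a_1e_2-a_2e_1-L_1$, and using $\extd t=r^{-1}e_2$ we get
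\[ \delta^2\Vol=(b_{12}z_1-b_{11}z_2)t+(b_{22}z_1-b_{21}z_2)r^{-1}+b_{12}k_1-b_{11}k_2. \]
As $|b|\ne0$, this is constant exactly when $z_1=z_2=0$.
\end{proof}

In the theorem $(b_{ij})$ is arbitrary. As in \cite{MW}, the $k_i,l_i$ are taken to be nonsingular when limits are discussed.

\begin{theorem}\label{thmA}
(1) For given $\perp$ and $G$, the connection depends on $\delta$ only through $b_1+a_2$ and $b_2-a_1$. Explicitly,
\begin{equation}\label{exactA}
\begin{gathered}
\nabla e_1=h_2\tens(w_1-\tfrac12u),\qquad \nabla e_2=\tfrac12h_1\tens u+h_2\tens w_2,\\
|g|C=u+(s_{12}-g^{21})e_1+(g^{11}-s_{11})e_2,\\
|g|T_1=\tfrac12(e_1,u)-(e_1,w_1),\qquad |g|T_2=\tfrac12(e_2,u)-(e_1,w_2)-|g|.
\end{gathered}
\end{equation}
It is nonsingular if and only if (\ref{V}) holds to order $\lambda$. The $\nabla e_i$ are constant if and only if (\ref{V}) holds exactly.

(2) Let $\hat w_1=g^{11}e_2-g^{12}e_1$ and $\hat w_2=g^{12}e_2-g^{22}e_1$. The formulae of \cite[Thm~3.3]{MW}, which in this notation are
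\begin{equation}\label{printed}
\begin{gathered}
\nabla e_1=\frac{\hat w_1\tens\hat w_1}{|g|}-\frac{\hat w_1\tens C}2,\qquad \nabla e_2=\frac{\hat w_1\tens\hat w_2}{|g|}-\frac{\hat w_2\tens C}2,\\
|g|C_1=b_1+a_2-b_{12},\qquad |g|C_2=b_2-a_1+g^{11},\\
T_1=\tfrac12(g^{11}C_1+g^{12}C_2),\qquad T_2=\tfrac12(g^{12}C_1+g^{22}C_2),
\end{gathered}
\end{equation}
hold if and only if $G=S$. For nonsingular $\nabla$, they hold to order $\lambda$ if and only if $G=S$ to order $\lambda$.

(3) Assume (\ref{V}) and (\ref{S}). Then $\sigma(e_i\tens e_j)=e_j\tens e_i$, and $\nabla$ is a QLC if and only if $u=0$ and $G=S$. Equivalently, the $a_i,b_i$ are constants with $b_1+a_2=b_{12}$ and $b_2-a_1+b_{11}=0$. For $|b|\ne0$, it is also equivalent that $\delta^2$ be a bimodule map.
\end{theorem}
\begin{proof}
(1) By (\ref{N}), $N_{11}=0$, $N_{12}=\frac12u$, $N_{21}=w_1-\frac12u$ and $N_{22}=w_2$. For any 1-form $\omega$ we have $|g|h_1\omega=(e_2,\omega)\Vol$ and $|g|h_2\omega=-(e_1,\omega)\Vol$. Thus (\ref{TC}) becomes (\ref{exactA}). The $\nabla e_i$ are nonsingular, or constant, exactly when $u$ is, and the criteria follow from (\ref{u}).

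(2) If $G=S$ then $w_1=\hat w_1=|g|h_2$, $w_2=\hat w_2=-|g|h_1$, $(e_1,w_1)=0$ and $(e_1,w_2)=-|g|$, so (\ref{exactA}) becomes (\ref{printed}). Conversely, suppose that the two agree. Comparing $C_1$ gives $g^{21}=s_{12}$. Comparing $\nabla e_1$ then gives $w_1-\hat w_1=\frac12(s_{11}-g^{11})e_2$, so $g^{11}=s_{11}$ and $g^{12}=s_{12}$. Finally, comparing $\nabla e_2$ gives $w_2=\hat w_2$, so $G=S$. The same argument applies at $\lambda=0$.

(3) The $N_{ij}$ are constant, so $\sigma$ is as stated by (\ref{sigma}), and
\[ \nabla g=h_i\tens g_{jk}(N_{ij}\tens e_k+e_j\tens N_{ik}). \]
Define scalar matrices $M_i$ by $N_{ij}=(M_i)_{jk}e_k$. Then $\nabla g=0$ says
\begin{equation}\label{skew}
M_i^TG^{-1}+G^{-1}M_i=0,\quad i=1,2.
\end{equation}
Suppose that $\nabla$ is a QLC. By (\ref{skew}) the $M_i$ are traceless. Their traces are $u_2/2$ and $-u_1/2$, so $u=0$. Since the torsion vanishes and $\wedge\sigma=-\wedge$, we also have $\Vol\tens C=(\wedge\tens\id)\nabla g=0$. By (\ref{exactA}) this means $g^{21}=s_{12}$ and $g^{11}=s_{11}$, which with (\ref{S}) gives $G=S$.

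Conversely, let $u=0$ and $G=S$. Then $C=0$ and $T_i=0$ by (2). Also $M_1=0$ and $M_2=G\eps$ with $G$ symmetric, so (\ref{skew}) holds. The equivalent forms of the condition follow from (\ref{delta}) and Proposition~\ref{propA}.
\end{proof}

\begin{example}\label{exA}
Let $(b_{ij})$ be the identity matrix and, for a given $G$, choose $v^{ij},l_i$ so that $u=0$. Then (\ref{V}) holds. For $G={\rm diag}(2,2)$ the connection is nonsingular although (\ref{S}) fails. For $G={\rm diag}(2,1)$ condition (\ref{S}) holds and $\nabla e_1=e_2\tens e_2$, whereas (\ref{printed}) would give $\frac32e_2\tens e_2$. So both of our changes to \cite[Thm~3.3]{MW} are needed.
\end{example}

\section{The bicrossproduct model with the $\beta=1$ calculus}

Now $\nu=\lambda$ and $\mu=2x_2$, where $x_1=r^{-1}t$ and $x_2=r^{-1}$ obey $[x_1,x_2]=\lambda x_2^2$.

\begin{lemma}
The solutions of (\ref{four}) are given by $b_{ij}=bE_{ij}$, $R_i=-L_i=be_i$ and $\kappa=2b$, for a scalar $b$. In particular, $(\omega\perp\eta)\Vol=b\,\omega\eta$ for all 1-forms $\omega,\eta$.
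\end{lemma}
\begin{proof}
By (\ref{LR}), $L_1+R_1=0$ says that $b_{11}=0$ and $b_{12}=-b_{21}=:b$. Then $L_2+R_2=-2(b_{22}+\lambda b)e_1$, so $b_{22}=-\lambda b$ and $R_i=-L_i=be_i$. The rest of (\ref{rest}) says only that $\kappa=2b$.
\end{proof}

We assume $b\ne0$. (If $b=0$ then every regular $\delta$ is a left module map, and $N_{12}$ can have a pole.) Put $\tilde k_i=\lambda k_i$ and, in this section,
\begin{equation}\label{pq}
\begin{gathered}
p=g^{1j}x_j+\tfrac12\tilde k_1,\qquad q=g^{2j}x_j+\tfrac12\tilde k_2+\lambda p,\\
w=qe_1-pe_2,\qquad u=\delta\Vol+2\lambda^{-1}w.
\end{gathered}
\end{equation}
Then (\ref{delta}) gives
\begin{equation}\label{aB}
a_1=2\lambda^{-1}p,\qquad a_2-b\mu=2\lambda^{-1}q-2p.
\end{equation}
It also shows that $u=0$ is equivalent to $v^{j1}=-g^{2j}-\lambda g^{1j}$, $v^{j2}=g^{1j}$, $l_1=-k_2-\lambda k_1$ and $l_2=k_1$. These conditions leave $G$ and the $\tilde k_i$ free.

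\begin{proposition}\label{propB}
(1) $\delta^2$ is a left module map if and only if $u=0$.

(2) Let $u=0$. If
\begin{equation}\label{W}
g^{11}=0,\qquad g^{12}+g^{21}=0,\qquad \tilde k_1=0,
\end{equation}
then $\delta^2=0$. Conversely, if $\delta^2$ is a bimodule map and $b\neq2g^{12}$, then (\ref{W}) holds.
\end{proposition}
\begin{proof}
(1) Write $\extd f=f_ie_i$. From $(\extd f_i)e_i=-f_2\mu\Vol$ we get $\delta\extd f=f_1a_1+f_2(a_2-b\mu)$. By (\ref{aB}), therefore, $-b\,\delta\extd f=2\lambda^{-1}\extd f\perp w$. As $\extd f\perp\Vol=-b\,\extd f$, we again have
\[ \delta^2(f\Vol)-f\delta^2\Vol=\extd f\perp\delta\Vol-b\,\delta\extd f=\extd f\perp u, \]
and the matrix $(b_{ij})$ is invertible.

(2) Here $\delta^2\Vol=-2\lambda^{-1}\delta w$. Using $[p,q]=\lambda|g|x_2^2$, $\extd x_1=x_2^2e_2$ and $\extd x_2=-x_2^2e_1$,
\begin{align*}
\delta w&=(qa_1-pa_2)+(\extd q\perp e_1-\extd p\perp e_2)\\
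&=2(p^2-bpx_2-|g|x_2^2)+b(g^{12}-g^{21})x_2^2.
\end{align*}
The coefficient of $r^{-2}t^2$ is $2(g^{11})^2$, so $\delta w$ can be constant only if $g^{11}=0$. In that case
\[ \delta w=(2g^{12}-b)\big((g^{12}+g^{21})x_2^2+\tilde k_1x_2\big)+\tfrac12\tilde k_1^2, \]
which proves both claims.
\end{proof}

\begin{theorem}\label{thmB}
Suppose that $\delta^2$ is a left module map and that $\lambda\delta$ is nonsingular.

(1) The connection, torsion and cotorsion are
\begin{gather*}
\nabla e_1=p\,h_2\tens e_1,\qquad \nabla e_2=-p\,h_1\tens e_1+h_2\tens w,\\
T_1=-\frac{g^{11}p}{|g|},\qquad T_2=\frac{(g^{12}-g^{21}+\lambda g^{11})p-g^{11}q}{|g|}-\frac2r,\qquad C=C^{cl}+\lambda\tilde C,
\end{gather*}
where
\[ C^{cl}=-\frac2{|g|}\Big(p+\frac{g^{21}}r\Big)e_1+\frac{2g^{11}}{|g|r}e_2,\qquad \tilde C=\tilde C_ie_i=\Big(\frac{g^{11}}{|g|}\Big)^2w. \]
All of these have classical limits, obtained by setting $\lambda=0$ here and in (\ref{pq}).

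(2) If $g^{11}\ne0$ and $\rho=(|g|/g^{11})^2$, then in terms of the cotorsion,
\begin{gather*}
\nabla e_1=-\rho\,\tilde C_2\,h_2\tens e_1,\qquad \nabla e_2=\rho\,(\tilde C_2\,h_1\tens e_1+h_2\tens\tilde C),\\
T_1=\frac{|g|}{g^{11}}\tilde C_2,\qquad T_2=-\frac\rho{|g|}\big(g^{11}\tilde C_1+(g^{12}-g^{21}+\lambda g^{11})\tilde C_2\big)-\frac2r.
\end{gather*}

(3) $C=0$ if and only if (\ref{W}) holds. The torsion then vanishes too, so each such metric has a family of weak QLCs with parameter $\tilde k_2$.

(4) These weak QLCs obey
\[ \nabla g=-\frac{2(g^{22}+\lambda g^{12})}{|g|r}\,e_1\tens e_1\tens e_1. \]
Hence they are QLCs if and only if $g^{22}=-\lambda g^{12}$, and in that case
\[ \nabla e_1=-\frac1r\,e_1\tens e_1,\qquad \nabla e_2=\Big(\frac1r\,t-\frac{\tilde k_2}{2g^{12}}\Big)e_1\tens e_1-\frac{g^{12}}r\,g. \]
\end{theorem}
\begin{proof}
(1) By Proposition~\ref{propB} we have $\delta\Vol=-2\lambda^{-1}w$. So (\ref{N}) and (\ref{aB}) give
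\[ N_{11}=0,\qquad N_{21}=-N_{12}=pe_1,\qquad N_{22}=w. \]
Insert these in (\ref{TC}). For the torsion, the products $h_1e_1$, $h_2e_1$, $h_2e_2$ are $\Vol/|g|$ times $g^{21}$, $-g^{11}$, $-g^{12}-\lambda g^{11}$ respectively. For the cotorsion, the mixed terms of $g_{2i}g_{2j}N_{ij}$ cancel, leaving $(g_{22})^2w=\tilde C$. The limits exist because the $\tilde k_i$, and hence $p,q$, are nonsingular.

(2) Substitute $p=-\rho\tilde C_2$ and $q=\rho\tilde C_1$ in (1).

(3) The coefficient of $x_1$ in $C_2$ is $-\lambda(g^{11})^3/|g|^2$, so $C=0$ requires $g^{11}=0$. Then $|g|C=-\big(2(g^{12}+g^{21})x_2+\tilde k_1\big)e_1$, which gives the criterion (\ref{W}). Under (\ref{W}) we have $p=g^{12}x_2$ and $|g|=(g^{12})^2$, so $T_1=T_2=0$.

(4) Write $\gamma=g^{12}$, $m=g^{22}/\gamma$, $e_{ij}=e_i\tens e_j$ and $e_{ijk}=e_{ij}\tens e_k$. Then $\gamma h_1=me_1+e_2$ and $\gamma h_2=-e_1$, so that
\[ \gamma g=me_{11}+e_{21}-e_{12},\qquad \nabla e_1=-x_2e_{11},\qquad \nabla e_2=ze_{11}+x_2(e_{12}-e_{21}), \]
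where $z=x_1-(2m+\lambda)x_2-\tilde k_2/(2\gamma)$. From (\ref{sigma}) we read off
\begin{equation}\label{sigmaB}
\sigma(e_{11})=e_{11},\qquad \sigma(e_{12})=e_{21}-\lambda e_{11},\qquad \sigma(e_{21})=e_{12}+\lambda e_{11}.
\end{equation}
Therefore $\nabla e_{11}=-2x_2e_{111}$ and
\begin{align*}
\nabla e_{12}&=-x_2e_{112}+ze_{111}+x_2e_{112}-x_2\sigma(e_{12})\tens e_1=(z+\lambda x_2)e_{111}-x_2e_{211},\\
\nabla e_{21}&=ze_{111}+x_2(e_{121}-e_{211})-x_2\sigma(e_{21})\tens e_1=(z-\lambda x_2)e_{111}-x_2e_{211}.
\end{align*}
Thus $\gamma\nabla g=-2(m+\lambda)x_2e_{111}$. Setting $m=-\lambda$ gives the stated connection.
\end{proof}

\begin{example}\label{exB}
Let $\theta=-\lambda^{-1}x_ie_i$ and $\delta=\theta\perp(\ )$, the canonical choice in \cite{Ma} for an inner calculus. Comparing with (\ref{delta}), we find $G=\frac b2E$ and $k_i=0$. Also $\delta\Vol=-b\theta$ and $w=\frac12\lambda b\theta$, so $u=0$. By Theorem~\ref{thmB}(4) the connection is a QLC. In \cite[Ex.~4.10]{MW} it is reported to be only a weak one.
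\end{example}

\section{Conclusions and comparison}

Lemma~\ref{affine} replaces both the integration for $\delta$ and the braiding tables of \cite{MW}. The rest is linear algebra with the three nonzero forms $N_{ij}$. For both calculi the failure of $\delta^2$ to be a left module map has the form $\extd f\perp u$, and any pole of the connection lies in the same 1-form $u$. This accounts for the link between tensoriality of $\delta^2$ and classical limits observed in \cite{MW}. For the $\beta=1$ calculus the QLC condition is $G=g^{12}E$, that is, $(\omega,\eta)\Vol=g^{12}\omega\eta$, so the metric is visibly antisymmetric in the classical limit.

For readers comparing the two texts, we indicate where the differences arise. In the proof of \cite[Prop.~3.2]{MW}, the term $r[t,b_i]$ in $\Vol\perp_Re_2$ becomes $r^{-1}[t,b_i]$ in $\cj_\Vol(e_2)$. This makes the $b_i$ linear in $r$ instead of $r^{-1}$, hides the cancellation in (\ref{u}), and so makes (\ref{S}) appear necessary for a classical limit. The formulae (\ref{printed}) are derived in step (iii) of the proof of \cite[Thm~3.3]{MW} for constant $a_i,b_i$, which entails $G=S$. In \cite[Thm~4.4(2)]{MW}, the displayed $\tilde C_i$, $T_i$ and the $e_1\tens e_2$ coefficient of $\nabla e_2$ are inconsistent with the exact formulae in step (i) of the proof there, and ours agree with those exact formulae.

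Lastly, the proof of \cite[Thm~4.4(4)]{MW} uses $\sigma(e_1\tens e_2)=e_2\tens e_1$ together with $\nabla e_1=-r^{-1}e_1\tens e_1$. These are incompatible. Applying $\nabla$ to $e_1r=re_1$ and $e_1t=te_1$ gives
\[ \sigma(e_1\tens e_1)=e_1\tens e_1,\qquad \sigma(e_1\tens\extd t)=\extd t\tens e_1-\lambda r^{-1}e_1\tens e_1, \]
and hence the value of $\sigma(e_{12})$ in (\ref{sigmaB}). Omitting its term $-\lambda e_{11}$ turns our factor $2(m+\lambda)$ into $2m+\lambda$, which produces the condition $g^{22}=-\lambda g^{12}/2$ printed there.

\end{document}
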